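\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\pmax}{p_{\max}}
\newcommand{\pmin}{p_{\min}}

\begin{document}
\title{Worst-Case Redundancy of AIFV-$m$ Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary AIFV-$m$ code is a lossless source code that switches among $m$ code trees and has a decoding delay of at most $m$ bits. In 2017, Hu, Yamamoto, and Honda conjectured that the worst-case redundancy of optimal AIFV-$m$ codes is $1/m$ for every $m$. This was known for $m\le 5$. We disprove the conjecture, and decide its claim for every $m$ other than $9$ and $10$. Specifically, we prove:
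(i) The redundancy of an optimal AIFV-$m$ code for a given source tends to zero as $m\to\infty$ if and only if the source is dyadic;
(ii) There is a source of size $4$ for which every AIFV-$m$ code, for every $m$, has redundancy greater than $0.091$, so the claim is false for all $m\ge 11$;
(iii) The claim is true for $m=6$, $7$, and $8$; and
(iv) For all $m\ge 8$, the worst-case redundancy lies in $(0.091,\,0.125]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Huffman code spends a whole number of bits on each source symbol, and this rounding can cost almost one bit per symbol above the entropy. One remedy is to encode blocks of $m$ symbols. This lowers the loss to at most $1/m$, but the code tree grows exponentially with $m$. A second remedy is to switch among a few trees of ordinary size and let the decoder look a few bits ahead. The almost instantaneous fixed-to-variable length (AIFV) codes of Yamamoto, Tsuchihashi, and Honda~\cite{YTH}, and their $m$-tree extension by Hu, Yamamoto, and Honda~\cite{HYH}, take the second route.

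Our subject is the conjecture in~\cite{HYH} that $m$ trees give the same guarantee as blocks of $m$ symbols, namely a worst-case loss of $1/m$. If it held, AIFV-$m$ codes would approach the entropy of every source. We show that they approach the entropy only when a Huffman code already attains it. We also locate, to within two values of $m$, the point at which the $1/m$ law stops.

Our approach has a parallel in the work of Congero and Zeger~\cite{CZ} on a different question, that of how often one prefix code can produce a shorter codeword than another. They attach two numbers to each set of symbols, its probability and its Kraft sum, and study the sets on which these numbers disagree. Kraft sum freed by lengthening the codewords of one set can be spent on another set, and such trades are then priced in probability. They also show that a disagreement by more than a factor of $2$, between sets with the same power-of-two Kraft sum in a Huffman code, requires the more probable set to be a single symbol.

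A similar viewpoint applies to AIFV trees. The redundancy of an AIFV-$m$ code turns out to measure the disagreement between probabilities and suitably defined Kraft sums, and for a non-dyadic source this disagreement cannot vanish. In the other direction, we build good codes by giving extra Kraft sum to single overweight symbols. The Kraft sum that each auxiliary tree must give up is taken from a node of small probability.

The rest of this section fixes notation, reviews what was known, and lists our results. The proofs of the lemmas are collected in the Appendix.

\subsection{Terminology}

A \textit{source} is a probability distribution $P$ on a finite alphabet $S$, with $|S|\ge2$ and all probabilities positive. Its largest and smallest probabilities are $\pmax$ and $\pmin$, and its entropy in bits is $H$. It is \textit{dyadic} if every probability is an integer power of $2$. We write $\lg$ for $\log_2$ and $h$ for the binary entropy function.

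The following definitions are from~\cite{HYH}. A \textit{code tree} is a finite rooted binary tree with edges labeled $0$ and $1$. Each node is identified with the word that leads to it, and its \textit{depth} is the length of that word. Every node is of one of the following types:
\begin{itemize}
\item A \textit{complete node} has two children and carries no symbol.
\item A \textit{slave-$0$ node} $v$ has the single child $v0$, and a \textit{slave-$1$ node} $v$ has the single child $v1$. Neither carries a symbol.
\item A \textit{master node of degree $0$} is a leaf. It carries a symbol.
\item A \textit{master node $v$ of degree $d\ge1$} carries a symbol and has the single child $v0$. The nodes $v0,\dots,v0^d$ are slave-$0$ nodes, and $v0^{d+1}$ is not.
\end{itemize}
Each symbol $x\in S$ is carried by exactly one master node of a code tree $T$. That node is the codeword of $x$, and its depth and degree are denoted $l_T(x)$ and $d_T(x)$. The probability of a subtree is the total probability of the symbols it carries.

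A \textit{$0$-tree} is any code tree. For $k\ge1$, a \textit{$k$-tree} is a code tree in which $0^k$ is a slave-$1$ node. If $k\ge 1$ and $0^i$ is a master node of degree $d$ in a $k$-tree, then the definitions give
\begin{align}
d\ge1 \quad\text{and}\quad i+d+1\le k. \label{eq:spine}
\end{align}

An \textit{AIFV-$m$ code} is a tuple $(T_0,\dots,T_{m-1})$ in which $T_k$ is a $k$-tree and all degrees are less than $m$. The first source symbol is encoded with $T_0$. After a symbol is encoded by a master node of degree $d$, the next symbol is encoded with $T_d$.

For independent source symbols, the tree indices form a Markov chain. Every tree has a leaf, so every state moves to state $0$ with probability at least $\pmin$. Hence the chain has a unique stationary distribution $\pi$, and $\pi_0\ge\pmin$. The \textit{average length} of the code is
\begin{align}
L=\sum_{k}\pi_k\sum_{x\in S}P(x)\,l_{T_k}(x),
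\end{align}
and its \textit{redundancy} is $L-H$. Let $r_m(P)$ be the infimum of the redundancies of all AIFV-$m$ codes for $P$. The \textit{worst-case redundancy} is $R_m=\sup_P r_m(P)$.

For every $k$ there is a $k$-tree with all degrees less than $\max(k,1)$, and an unused tree can be added to a code without changing $L$. So $r_m(P)$ and $R_m$ are nonincreasing in $m$, and $r_m(P)$ is at most the redundancy of a Huffman code.

\begin{example}[An AIFV-$2$ code]\ \\
Let $P(x)=\frac34$ and $P(y)=\frac14$. In $T_0$, put $x$ at the root with degree $1$ and put $y$ at the leaf $00$. In $T_1$, put $x$ and $y$ at the leaves $1$ and $01$. Then $\pi=(\frac47,\frac37)$ and $L=\frac{23}{28}\approx0.821$. The entropy is about $0.811$, and a Huffman code has average length $1$.
\end{example}

\subsection{Prior results}

The worst-case redundancy of Huffman codes is $1$. In 1978, Gallager~\cite{Gallager} showed that their redundancy is at most $\pmax+0.0861$, using the ordering of sibling nodes that we recall in Section~\ref{sec:lemmas}.

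In 2015, Yamamoto, Tsuchihashi, and Honda~\cite{YTH} introduced AIFV codes with two trees. In 2017, Hu, Yamamoto, and Honda~\cite{HYH} defined AIFV-$m$ codes, proved $R_m=1/m$ for $m\le4$, and conjectured this equality for all $m$. In 2020, Fujita, Iwata, and Yamamoto~\cite{FIY} proved it for $m=5$.

\begin{theorem}[\cite{HYH,FIY}]
$R_m=1/m$ for $2\le m\le5$.
\label{thm:known}
\end{theorem}

To our knowledge, no case with $m\ge6$ had been decided, and $\frac15$ was the best upper bound on $R_m$ for those $m$. The conjectured value comes from sources with $\pmax$ near $1$, as in~\cite{HYH}. We include a short proof of this lower bound.

\begin{lemma}
$R_m\ge1/m$ for all $m\ge2$.
\label{lem:lower}
\end{lemma}

Other work has given algorithms for finding optimal AIFV-$m$ codes (e.g., \cite{GH,GP}) and has studied larger classes of codes with bounded decoding delay~\cite{SKM}.

\subsection{Penalties}

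The trees of a code interact through $\pi$. A standard device, which underlies the algorithms in~\cite{YTH,GH,GP}, allows them to be analyzed one at a time. Fix real \textit{penalties} $c_0=0,c_1,c_2,\dots$, and define the \textit{cost} of a code tree by
\begin{align}
C(T)=\sum_{x}P(x)\bigl(l_T(x)+c_{d_T(x)}\bigr).
\end{align}
The cost of a subtree is defined in the same way, by summing over its symbols and measuring depth from its own root.

\begin{lemma}
For any penalties, every AIFV-$m$ code satisfies $L=\sum_k\pi_k\,(C(T_k)-c_k)$. Consequently:
\begin{itemize}
\item[(a)] If $C(T_k)\ge g+c_k$ for all $k$, then $L\ge g$.
\item[(b)] Let $0\in J\subseteq\{0,\dots,m-1\}$. If for each $k\in J$ there is a $k$-tree with all degrees in $J$ and cost at most $g+c_k$, then $r_m(P)\le g-H$.
\end{itemize}
\label{lem:penalty}
\end{lemma}

\subsection{Summary of contributions}

We consider three questions:
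(i) For which sources do AIFV-$m$ codes approach the entropy as $m$ grows?
(ii) For which $m$ does $R_m=1/m$ hold?
(iii) How small does $R_m$ eventually become?

Our main results are:
(1) $r_m(P)\to0$ if and only if $P$ is dyadic (Theorem~\ref{thm:dyadic});
(2) For uniform sources, no AIFV-$m$ code improves on a Huffman code (Theorem~\ref{thm:uniform});
(3) $R_m>0.091$ for all $m$, so $R_m>1/m$ for all $m\ge11$ (Theorem~\ref{thm:eleven});
(4) Six trees achieve redundancy at most $\frac18$ whenever $\pmax\le0.668$ (Theorem~\ref{thm:A});
(5) $R_m=1/m$ for $m=6,7,8$, and $R_m\le\frac18$ for all $m\ge8$ (Theorem~\ref{thm:B} and Corollary~\ref{cor:main}).

We do not decide whether $R_m=1/m$ for $m=9$ or $m=10$. The numerical inequalities in the proofs are evaluations of elementary functions at the stated points, and no computer search is involved.

\section{Asymptotic converse to the conjecture}
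\label{sec:converse}

In this section we show that every non-dyadic source violates the conjectured bound once $m$ is large enough.

A master node $v$ of degree $d\ge1$ uses all continuations of $v$ except those beginning with $v0^{d+1}$. Accordingly, let
\begin{align}
\kappa_0=1,\qquad \kappa_d=1-2^{-(d+1)}\quad(d\ge1),
\end{align}
and define the \textit{Kraft sum} of a set $A$ of symbols in a code tree $T$ by
\begin{align}
K_T(A)=\sum_{x\in A}2^{-l_T(x)}\kappa_{d_T(x)}.
\end{align}
The next lemma expresses redundancy as a comparison between probabilities and Kraft sums.

\begin{lemma}
For any AIFV-$m$ code, let $Q_k(x)=K_{T_k}(\{x\})/\kappa_k$. Then $\sum_xQ_k(x)\le1$ for every $k$, and
\begin{align}
L-H=\sum_k\pi_k\sum_xP(x)\lg\frac{P(x)}{Q_k(x)}
\ \ge\ \sum_k\pi_k\sum_x\Bigl(\sqrt{P(x)}-\sqrt{Q_k(x)}\Bigr)^2 .
\end{align}
\label{lem:kraft}
\end{lemma}

\begin{theorem}
For any source $P$, we have $\displaystyle\lim_{m\to\infty}r_m(P)=0$ if and only if $P$ is dyadic.
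\label{thm:dyadic}
\end{theorem}

\begin{proof}
A Huffman code for a dyadic source has redundancy $0$. Conversely, suppose that $P$ is not dyadic and that some sequence of AIFV codes for $P$ has redundancy tending to $0$. Since $\pi_0\ge\pmin$, Lemma~\ref{lem:kraft} gives $Q_0\to P$ along this sequence.

Every value of $Q_0$ lies in the set $\Lambda=\{2^{-l}\kappa_d: l,d\ge0\}$. Since $\kappa_d\in(\frac12,1]$, each element of $\Lambda$ determines $l$ and $d$. The positive limit points of $\Lambda$ are the powers of $2$ in $(0,1]$, and these belong to $\Lambda$. Hence $P(x)\in\Lambda$ for every $x$. In particular, every probability is a fraction whose denominator is a power of $2$.

Since $P$ is not dyadic, some symbol $x$ has $P(x)=2^{-l}\kappa_d$ with $d\ge1$. This is an isolated point of $\Lambda$, so $x$ has degree $d$ in $T_0$ for all but finitely many of the codes. For these codes $\pi_d\ge\pi_0P(x)\ge\pmin^2$, so Lemma~\ref{lem:kraft} gives $Q_d\to P$.

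Each tree $T_d$ has a leaf, and by passing to a subsequence we may assume that the same symbol $y$ is always at a leaf. Then $Q_d(y)$ is a power of $2$ divided by $\kappa_d$. Its limit $P(y)$ is positive and so has the same form. Thus $P(y)$ in lowest terms has the odd factor $2^{d+1}-1\ge3$ in its denominator, which is a contradiction.
\end{proof}

\section{Lower bounds on the worst-case redundancy}
\label{sec:lower}

Theorem~\ref{thm:dyadic} does not say where the conjecture begins to fail. In this section we give two explicit bounds. The first uses only an elementary trade of codeword lengths.

\begin{theorem}
For a uniform source and any $m$, $r_m(P)$ equals the redundancy of a Huffman code.
\label{thm:uniform}
\end{theorem}

\begin{proof}
Suppose a code tree has a master node $v$ of degree $d\ge1$ carrying $x$. Make $v$ a complete node, put $x$ at the leaf $v1$, and move the subtree at $v0^{d+1}$ to $v0$. One codeword grows by one bit, and at least one codeword shrinks by $d$ bits, so the average codeword length does not increase. Repeating this step yields a prefix code. Hence no code tree has a smaller average codeword length than a Huffman code.
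\end{proof}

The uniform source of size $11$ has Huffman redundancy $\frac{39}{11}-\lg11>0.086>\frac1{12}$, and the same value occurs at every size $11\cdot2^j$. So the conjecture fails for all $m\ge12$, even among sources with arbitrarily small $\pmax$.

To reach $m=11$ we use a very skewed source. Let $x_1,x_2,x_3,x_4$ have probabilities
\begin{align}
\frac{1920}{2000},\qquad\frac{65}{2000},\qquad\frac{12}{2000},\qquad\frac{3}{2000}.
\label{eq:source}
\end{align}
For the rest of this section, probabilities and costs are multiplied by $2000$, and the scaled probabilities are called \textit{weights}. We use the penalties in Table~\ref{tab:lower}.

\begin{table}[h]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$j$&1&2&3&4&5&6&$\ge7$\\ \hline
$c_j$&0.719&0.4893&0.3088&0.1755&0.0875&0.043&0.0015\\
$2000c_j$&1438&978.6&617.6&351&175&86&3\\
$u_j$&1540.48&1179.456&912.896&736.96&648&642.56&$\ge642.88$\\ \hline
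\end{tabular}
\caption{Penalties for the source \eqref{eq:source}, and the values $u_j=1920c_j+80(j+1)$.}
\label{tab:lower}
\end{table}

\begin{lemma}
With these weights and penalties, a subtree carrying exactly $x_2,x_3$ costs at least $67.8$, and one carrying exactly $x_2,x_4$ costs at least $23.6$. A subtree carrying exactly $x_2,x_3,x_4$ costs at least $\tau=91.363$. If such a subtree contains a slave-$1$ node with weight $W$ below it, then it costs at least $\tau+W$.
\label{lem:tail}
\end{lemma}

\begin{theorem}
For the source \eqref{eq:source}, every AIFV-$m$ code has redundancy greater than $0.091$, for every $m$. In particular, $R_m>1/m$ for all $m\ge11$.
\label{thm:eleven}
\end{theorem}

\begin{proof}
We will show that every $k$-tree $T$ satisfies
\begin{align}
C(T)\ \ge\ 733.2+2000c_k\ =\ 641.837+\tau+2000c_k. \label{eq:goal}
\end{align}
Lemma~\ref{lem:penalty}(a) then gives $L\ge0.3666$. The entropy is less than $0.27556$, and $0.091>\frac1{11}$, so the theorem follows.

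\textbf{Case 1: $k\ne1$.}
If $x_1$ is not at the root, then $C(T)\ge1920$, which exceeds the right side of \eqref{eq:goal}. So suppose $x_1$ is at the root, with degree $j\ge1$. The other symbols have total weight $80$ and lie in the subtree $U$ at $0^{j+1}$. Thus $C(T)=u_j+C(U)$.

If $k=0$, then $C(T)\ge642.56+\tau$, which proves \eqref{eq:goal}. If $k\ge2$, then $j\le k-1$ by \eqref{eq:spine}, so $U$ contains the slave-$1$ node $0^k$. For $k\ge7$, Lemma~\ref{lem:tail} gives $C(T)\ge642.56+\tau+3$, which again proves \eqref{eq:goal}.

For $2\le k\le6$, we claim that
\begin{align}
C(T)\ge u_{k-1}+80+\tau. \label{eq:mid}
\end{align}
If $j=k-1$, this follows from Lemma~\ref{lem:tail}, because the root of $U$ is a slave-$1$ node. If $j\le k-2$, it follows because $u_i\ge u_{i+1}+80$ for $1\le i\le4$. For $k=2,\dots,6$, the values of $u_{k-1}+80-2000c_k$ are
\[
641.88,\quad641.856,\quad641.896,\quad641.96,\quad642,
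\]
so \eqref{eq:mid} implies \eqref{eq:goal}.

\textbf{Case 2: $k=1$.}
The root is not a master node, by \eqref{eq:spine}, and the node $0$ is a slave node. If $x_1$ has depth at least $2$, then $C(T)\ge3840$ and we are done. So suppose $x_1$ is at the node $1$, with degree $d$. Since $2080-1438=642$, it suffices to prove $C(T)\ge2080+\tau$.

If $d=0$, the other symbols lie in the subtree at $01$, so $C(T)\ge1920+160+\tau$. If $d\ge1$, they are divided between the subtree $U$ at $01$ and the subtree $V$ at $10^{d+1}$, both nonempty. Writing $W$ for the weight of $V$, we have
\begin{align}
C(T)-2080=1920c_d+dW+C(U)+C(V). \label{eq:split}
\end{align}
For $d\le5$, the right side of \eqref{eq:split} is at least $168$. For $d=6$, it is at least $82.56+18$. For $d\ge7$, Lemma~\ref{lem:tail} shows that it is at least
\[
\begin{cases}
2.88+21+67.8&\text{if $V$ carries only $x_4$,}\\
84+23.6&\text{if $V$ carries only $x_3$,}\\
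105&\text{otherwise, since then $W\ge15$.}
\end{cases}
\]
Each of these bounds exceeds $\tau$.
\end{proof}

\section{Lemmas for the upper bounds}
\label{sec:lemmas}

This section describes how we modify a Huffman tree and bounds the cost of the result.

Let $n=|S|$, and fix a Huffman tree. Number its $n-1$ sibling pairs $(a_i,b_i)$ in the reverse of the order in which they were merged. We use the same letter for a node and its probability. By Gallager's sibling property~\cite{Gallager}, the pairs can be written so that
\begin{align}
a_1\ge b_1\ge a_2\ge b_2\ge\dots\ge a_{n-1}\ge b_{n-1}. \label{eq:sibling}
\end{align}
Let $w_i=a_i+b_i$ be the probability of the parent of pair $i$. The $w_i$ are nonincreasing, and no node has a probability strictly between $b_i$ and $a_i$. Throughout, we write $\beta=b_1$, so that $a_1=1-\beta$ and $\beta\le\frac12$.

Call pair $i$ \textit{wide} if $a_i>2b_i$. Siblings have equal Kraft sums, so a wide pair is a place where probability and Kraft sum disagree by more than a factor of $2$. The first assertion below is the case of siblings in~\cite[Lemma 5.3]{CZ}, and it was also used in~\cite{HYH}.

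\begin{lemma}
If pair $i$ is wide, then $a_i$ is a leaf, and the pairs after $i$ are exactly the pairs in the subtree of $b_i$.
\label{lem:wide}
\end{lemma}

Following~\cite{HYH}, we \textit{convert} a wide pair \textit{with degree $d\ge 1$} as follows. Its parent $v$ becomes a master node of degree $d$ carrying the symbol of $a_i$, and the subtree of $b_i$ moves to $v0^{d+1}$. This transfers Kraft sum from $b_i$ to $a_i$.

Define
\begin{align}
E(a,b)=(a+b)\lg(a+b)-a\lg a-b\lg b,\qquad E(t)=E(t,1).
\end{align}
The function $E(a,b)$ is concave, increasing in each variable, and homogeneous of degree one. We will use $E(1)=2$ and
\begin{align}
E(2)>2.754,\quad E(3)>3.245,\quad E(\tfrac{32}{3})>4.923,\quad E(32)>6.46,\quad E(5,3)>7.635. \label{eq:values}
\end{align}

Let $T$ be obtained from the Huffman tree by converting some of its wide pairs. Put
\begin{align}
\phi_i=\begin{cases}
a_i+b_i-E(a_i,b_i)&\text{if pair $i$ is not converted,}\\
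c_da_i+(d+1)b_i-E(a_i,b_i)&\text{if it is converted with degree $d$,}
\end{cases}
\end{align}
and let $G_i=\phi_i+\dots+\phi_{n-1}$, with $G_n=0$. The grouping rule for entropy gives $H=\sum_iE(a_i,b_i)$, and the other terms of the $\phi_i$ add up to the cost. Therefore
\begin{align}
C(T)=H+G_1. \label{eq:cost}
\end{align}

The following lemma is the main tool for the upper bounds. Besides the telescoping allowed by \eqref{eq:sibling}, it uses the fact that no later parent can have a probability between $b_i$ and $a_i$.

\begin{lemma}
Let $\gamma\ge\frac18$ and $1\le i\le n-1$.
\begin{itemize}
\item[(a)] Suppose that either no pair $j\ge i$ is wide, or the first such pair satisfies $G_j\le\gamma w_j$. Then $G_i\le\gamma\min(w_i,\frac32a_i)$.
\item[(b)] If $\phi_j\le\gamma a_j$ for every wide pair $j\ge i$, then $G_i\le\gamma w_i$.
\end{itemize}
\label{lem:eighth}
\end{lemma}

\section{Bound for sources without a dominant symbol}
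\label{sec:A}

When no symbol is too likely, six trees suffice for redundancy $\frac18$. The penalties in the proof depend on the source through $\beta$.

\begin{theorem}
If $\pmax\le0.668$, then $r_6(P)\le\frac18$.
\label{thm:A}
\end{theorem}

\begin{proof}
If the first pair is not wide, then $\beta\ge\frac13$. If it is wide, then $a_1$ is a leaf, so $\beta\ge0.332$. Set
\begin{align}
c_1=c_2=\beta,\qquad c_3=\frac\beta2,\qquad c_5=\frac\beta4,\qquad\gamma=\max\Bigl(\frac18,\ \beta-\frac14\Bigr).
\end{align}

\textbf{The tree $T_0$.}
The first pair is never converted. If some pair with index at least $2$ is wide, let $j$ be the least such index, and write $a=a_j$, $b=b_j$, and $t=a/b$. Convert pair $j$ with degree
\begin{align}
d=\begin{cases}1&\text{if }2<t\le\frac{32}3,\\ 3&\text{if }\frac{32}3<t\le32,\\ 5&\text{if }t>32,\end{cases}
\end{align}
and convert every later wide pair with degree $1$.

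Each later wide pair $i$ has $\phi_i\le\beta a_i$, since $E(a_i,b_i)\ge2b_i$. So Lemmas~\ref{lem:wide} and~\ref{lem:eighth}(b) give $G_{j+1}\le\beta b$. We claim that $G_j\le\gamma w_j$, for which it suffices to show
\begin{align}
c_dt+d+1+\beta-E(t)\le\gamma(t+1). \label{eq:first}
\end{align}
The left side increases with $\beta$ at a rate of at most $t+1$. The right side is constant for $\beta\le\frac38$ and increases at the rate $t+1$ thereafter. So we need only check $\beta=\frac38$. For $d=1,3,5$, inequality \eqref{eq:first} then becomes, respectively,
\[
E(t)\ge\frac t4+\frac94,\qquad E(t)\ge\frac t{16}+\frac{17}4,\qquad E(t)\ge\frac{25}4-\frac t{32}.
\]
By \eqref{eq:values}, the first two hold at the endpoints of their ranges of $t$, and hence throughout by concavity. The third holds because $E(t)\ge E(32)$. This proves the claim.

Next we show $G_1\le\frac18$, whether or not $j$ exists. If $\frac13\le\beta\le\frac38$, this is Lemma~\ref{lem:eighth}(a) with $i=1$. If $0.332\le\beta<\frac13$, then Lemmas~\ref{lem:wide} and~\ref{lem:eighth}(a) give
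\[
G_1\le1-h(\beta)+\frac\beta8.
\]
The right side is convex in $\beta$ and is less than $0.1246$ at both endpoints. Finally, if $\beta=\frac12-y$ with $0\le y<\frac18$, then
\begin{align}
G_1&\le1-h(\beta)+\Bigl(\beta-\frac14\Bigr)(1-\beta)\label{eq:top1}\\
&\le3y^2+\frac18-\frac y4-y^2\label{eq:top2}\\
&\le\frac18,
\end{align}
where \eqref{eq:top1} follows from Lemma~\ref{lem:eighth}(a) with $i=2$ and $w_2\le1-\beta$; and \eqref{eq:top2} follows since $1-h(\frac12-y)$ is a power series in $y^2$ with nonnegative coefficients and no constant term, and $1-h(\frac38)<\frac3{64}$. By \eqref{eq:cost}, we conclude that $C(T_0)\le H+\frac18$.

\textbf{The tree $T_1$.}
Take the two subtrees of the root of $T_0$. Put that of $a_1$ at the node $1$ and that of $b_1$ at the node $01$. This gives a $1$-tree of cost $C(T_0)+c_1$. If $j$ does not exist or $d=1$, then Lemma~\ref{lem:penalty}(b) with $J=\{0,1\}$ finishes the proof.

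\textbf{The trees $T_2$, $T_3$, and $T_5$.}
Now suppose $d\in\{3,5\}$, and let $k\in\{2,3,5\}$. Let $Y$ be the subtree of $b$ in $T_0$, and let $l\ge1$ be the depth of the master node created from pair $j$. Remove $Y$ and make that master node a leaf. By Lemma~\ref{lem:wide}, the remaining tree has only complete nodes and leaves.

In this tree, start at the child $b_1$ of the root, and repeatedly move to a child of smaller or equal probability than its sibling. Stop on reaching a leaf or depth $k-1$. The final node $v$ has depth $i\le k-1$ and probability at most $\beta2^{1-i}$. By exchanging children along the path, we may assume $v=0^i$. We free the node $0^k$ in one of two ways.
\begin{itemize}
\item If $i=k-1$, move the subtree at $v$ to $v1$ and make $v$ a complete node. This adds at most $\beta2^{2-k}\le c_k$ to the cost.
\item If $i\le k-2$, then $v$ is a leaf. Make it a master node of degree $k-i-1\in\{1,2,3\}$. This adds at most $\beta2^{1-i}c_{k-i-1}$ to the cost. For $k=3$ this bound is $\beta^2$, and for $k=5$ it is at most $\beta^2/2$. In both cases it is at most $c_k$.
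\end{itemize}
Now make $0^k$ a slave-$1$ node and attach $Y$ at $0^k1$. The result is a $k$-tree $T_k$. The subtree $Y$ has moved from depth $l+d+1$ to depth $k+1$, and the penalty $c_da$ has been removed. Hence
\begin{align}
C(T_k)&\le C(T_0)+c_k+(k-l-d)b-c_da\\
&\le C(T_0)+c_k, \label{eq:park}
\end{align}
where \eqref{eq:park} follows for $d=5$ since $k-l-d<0$, and for $d=3$ since $k-l-d\le1$ and $c_3a>\frac{16}3\beta b>b$.

All of the trees use only degrees in $J=\{0,1,2,3,5\}$, so Lemma~\ref{lem:penalty}(b) gives $r_6(P)\le\frac18$.
\end{proof}

\section{Bound for sources with a dominant symbol}
\label{sec:B}

For the remaining sources we use the cyclic construction of~\cite{HYH}, in which a run of the most likely symbol visits $T_0,T_{M-1},\dots,T_1$ and emits only one bit. We choose the cycle length $M$ according to the source, and control the other symbols with Lemma~\ref{lem:eighth}.

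\begin{theorem}
If $\pmax>0.668$ and $m\in\{6,7,8\}$, then $r_m(P)\le1/m$.
\label{thm:B}
\end{theorem}

\begin{proof}
The first pair is wide, so $a_1$ is a leaf. Call its symbol $x$, and write $q=\pmax=1-\beta$, where $\beta<0.332$.

Let $U$ be the subtree of $b_1$ after converting each of its wide pairs $i$. Use degree $1$ if $a_i\le3b_i$, and degree $2$ otherwise. By \eqref{eq:values} and concavity, $E(t)\ge2+\frac38t$ for $2\le t\le3$, and $E(t)\ge3$ for $t\ge3$. So the two kinds of conversion give $\phi_i\le(c_1-\frac38)a_i$ and $\phi_i\le c_2a_i$, respectively. Thus, whenever
\begin{align}
\gamma\ge\max\Bigl(\frac18,\ c_1-\frac38,\ c_2\Bigr), \label{eq:gamma}
\end{align}
Lemma~\ref{lem:eighth}(b) gives
\begin{align}
C(U)=H-h(\beta)+G_2\le H-h(\beta)+\gamma\beta. \label{eq:U}
\end{align}

Fix $M$ with $2\le M\le m$, let $J=\{0,\dots,\max(M-1,2)\}$, and define the following trees.
\begin{itemize}
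\item $T_0$ has $x$ at the root with degree $M-1$, and $U$ at $0^M$.
\item $T_1$ has $x$ at the leaf $1$, and $U$ at $01$.
\item For $k\in J$ with $k\ge2$, $T_k$ has $x$ at the root with degree $k-1$, and $U$ at $0^k1$.
\end{itemize}
Let $D_k=1+q+\dots+q^{k-1}$, choose any $z\ge(M+q)/D_M$, and set $c_k=k+1-zD_k$ for $k\ge1$. Using $qD_{k-1}=D_k-1$, we get
\begin{align}
C(T_0)-C(U)&=qc_{M-1}+M\beta=M+z-zD_M\le z-q,\\
C(T_1)-C(U)&=q+2\beta=z-q+c_1,\\
C(T_k)-C(U)&=qc_{k-1}+(k+1)\beta=z-q+c_k\qquad(k\ge2).
\end{align}
So by \eqref{eq:U} and Lemma~\ref{lem:penalty}(b), any $\gamma$ satisfying \eqref{eq:gamma} gives
\begin{align}
r_m(P)\le f(\beta):=z-q+\gamma\beta-h(\beta).
\end{align}

It remains to choose the parameters. For $M=2$, take $z=(2+q)/(1+q)$. Then $c_1=q/(1+q)<\frac12$ and $c_2=\beta$. For $M\ge4$, the inequality of arithmetic and geometric means gives $D_M\ge Mq^{(M-1)/2}$, so we may take
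\begin{align}
z=q^{-(M-1)/2}+\frac1M\,q^{-(M-3)/2}.
\end{align}
With this choice, both $z$ and $zq$ increase with $\beta$. So $c_1=2-z$ and $c_2=3-z-zq$ decrease with $\beta$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
range of $\beta$&$M$&$\gamma$&$c_1\le$&$c_2\le$&$f$ at left end&$f$ at right end\\ \hline
$(0,\,0.04]$&$m$&$3/4$&$7/8$&$3/4$&$1/m$&$<0.120$\\
$[0.04,\,0.08]$&$5$&$1/2$&$0.707$&$0.465$&$<0.112$&$<0.117$\\
$[0.08,\,0.135]$&$4$&$1/3$&$0.607$&$0.324$&$<0.099$&$<0.121$\\
$[0.135,\,0.332]$&$2$&$\beta$&$1/2$&$\beta$&$<0.119$&$<0.1249$\\ \hline
\end{tabular}
\caption{Parameters for Theorem~\ref{thm:B}. The first row is valid for each $m\in\{6,7,8\}$, and its left end is the limit $\beta\to0$.}
\label{tab:upper}
\end{table}

Choose $M$ and $\gamma$ from Table~\ref{tab:upper}. In the first three rows, the bounds on $c_1$ and $c_2$ come from their values at the left endpoint. Thus \eqref{eq:gamma} holds throughout each row. In each row, $z$, $\gamma\beta$, and $-h(\beta)$ are convex in $\beta$, so $f$ is bounded by its endpoint values. All of these values are at most $1/m$.
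\end{proof}

Combining the upper and lower bounds gives the following.

\begin{corollary}
The equality $R_m=1/m$ holds for $2\le m\le8$ and fails for all $m\ge11$. For all $m\ge8$, we have $0.091<R_m\le\frac18$.
\label{cor:main}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:known} covers $m\le5$. For $m=6,7,8$, Theorems~\ref{thm:A} and~\ref{thm:B} give $R_m\le1/m$, and Lemma~\ref{lem:lower} gives equality. The rest follows from Theorem~\ref{thm:eleven} and the monotonicity of $R_m$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The worst-case redundancy of AIFV-$m$ codes follows the $1/m$ law up to $m=8$. After that, no number of additional trees lowers it by as much as $0.034$ bits. The cause of the floor is visible in Section~\ref{sec:converse}. Larger degrees supply new Kraft sums only near powers of $2$, and the gaps between the other values are never filled.

Our lower bounds concern the AIFV-$m$ tree structure, and not every code with several trees or bounded delay. For example, the finite-state codes of Yamamoto and Iwata~\cite{YI} do improve on Huffman codes for some uniform sources.

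The cases $m=9$ and $m=10$ remain open, as does the value of $\lim_mR_m$. Converting wide pairs cannot settle these two cases affirmatively. Consider the source with probabilities $\frac13,\frac13,\frac19,\frac19,\dots,3^{-N},3^{-N},3^{-N}$. Its Huffman trees have no wide pair, and their redundancy tends to $\frac32(1-h(\frac13))\approx0.1226>\frac19$ as $N\to\infty$. Further progress on the upper bound therefore calls for trades of Kraft sum between nodes that are not siblings.

\appendix
\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
By stationarity,
\[
\sum_k\pi_k\sum_xP(x)\,c_{d_{T_k}(x)}=\sum_d\pi_dc_d,
\]
which proves the identity and (a). For (b), complete the given trees to an AIFV-$m$ code arbitrarily. The set $J$ is closed under the transitions of the chain, so the unique stationary distribution is supported on $J$. Hence $L\le g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
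Take a source of size $2$ with $P(x)=1-\epsilon$, and let $c_k=1-k/m$ for $1\le k<m$. In any tree $T_k$ of an AIFV-$m$ code, the depth $l$ and degree $d$ of $x$ satisfy $l+c_d\ge1/m+c_k$. This is clear if $l\ge1$. If $l=0$, then $d\ge1$, and either $k=0$ or $d\le k-1$ by \eqref{eq:spine}, so it holds again. Thus
\[
C(T_k)\ge(1-\epsilon)\Bigl(\frac1m+c_k\Bigr)\ge\frac1m-\epsilon+c_k.
\]
Lemma~\ref{lem:penalty}(a) gives $r_m(P)\ge1/m-\epsilon-h(\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kraft}]
Consider a master node $v$ of degree $d$ in $T_k$. Associate with it the infinite binary sequences that begin with $v$ and, if $d\ge1$, do not begin with $v0^{d+1}$. Under fair coin tossing, this set has measure $2^{-|v|}\kappa_d$. Every other master node below $v$ begins with $v0^{d+1}$, so these sets are pairwise disjoint. If $k\ge1$, none of them contains a sequence beginning with $0^{k+1}$, by \eqref{eq:spine} and since $0^{k+1}$ is not a node. Hence $K_{T_k}(S)\le\kappa_k$.

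With the penalties $c_d=-\lg\kappa_d$, we have $C(T_k)-c_k=-\sum_xP(x)\lg Q_k(x)$. So Lemma~\ref{lem:penalty} gives the stated equality. Finally, $\ln u\le2(\sqrt u-1)$ implies
\[
\sum_xP(x)\ln\frac{P(x)}{Q_k(x)}\ge2-2\sum_x\sqrt{P(x)Q_k(x)}\ge\sum_x\Bigl(\sqrt{P(x)}-\sqrt{Q_k(x)}\Bigr)^2,
\]
and changing from $\ln$ to $\lg$ only increases the left side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The cost of a subtree is a sum of contributions of three kinds.
\begin{itemize}
\item A complete node whose two subtrees have weights $a$ and $b$ contributes $a+b$.
\item A master node of degree $d\ge1$, with a symbol of weight $a$ and with weight $b$ below it, contributes $ac_d+(d+1)b$. This includes its $d$ slave-$0$ nodes.
\item Every other slave node, and in particular every slave-$1$ node, contributes the weight below it.
\end{itemize}
It suffices to bound the total of the first two kinds. Let
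\[
\mu(a,b)=\min\Bigl(a+b,\ \min_{d\ge1}\bigl(ac_d+(d+1)b\bigr)\Bigr).
\]
Note that $\mu(a,b)=a+b$ if $a\le b$. From Table~\ref{tab:lower},
\[
\mu(12,3)=14.628,\quad\mu(65,15)=76.735,\quad\mu(65,12)=67.8045,\quad\mu(65,3)=23.6875,
\]
with the minima attained at $d=1,1,2,5$, respectively.

A subtree with two symbols of weights $a>b$ has one node of the first two kinds, and it contributes at least $\mu(a,b)$. A subtree with three symbols has two such nodes, and the upper one separates a single symbol from the other two. According as that symbol is $x_2$, $x_3$, or $x_4$, the two nodes contribute at least
\[
\mu(65,15)+\mu(12,3),\qquad80+\mu(65,3),\qquad80+\mu(65,12).
\]
The smallest of these is the first, which equals $91.363$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
For $j>i$, we have $w_j\le2b_i<a_i$ by \eqref{eq:sibling}. So the parent of pair $j$ is not the root, is not $a_i$, and is not in a pair before $i$. It is therefore $b_i$ or a member of a pair $j'$ with $i<j'<j$. By induction, pair $j$ lies in the subtree of $b_i$. Conversely, any pair below $a_i$ or $b_i$ was merged before pair $i$, and so has a larger index. In particular, there is no pair below $a_i$.
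\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eighth}]
The function $\phi(a,b)=a+b-E(a,b)$ is convex and homogeneous. By \eqref{eq:values}, it satisfies $\phi(1,1)=0$, $\phi(5,3)<\frac38$, and $\phi(2,1)<\frac14$. Since $\gamma\ge\frac18$, it follows that
\begin{alignat}{2}
\phi(a,b)&\le\tfrac32\gamma\,(a-b)&\qquad&\text{if }1\le a/b\le\tfrac53,\label{eq:near}\\
\phi(a,b)&\le\gamma\,(3a-4b)&&\text{if }\tfrac53\le a/b\le2.\label{eq:far}
\end{alignat}

We prove (a) by downward induction on $i$, recalling that $G_n=0$. Write $a=a_i$ and $b=b_i$. If pair $i$ is wide, then $w_i<\frac32a$ and the conclusion is the hypothesis. Otherwise, pair $i$ is not converted and $\frac32a\le w_i$, so we must show $G_i\le\frac32\gamma a$.

\textbf{Case 1: $a/b\le\frac53$.}
Induction and \eqref{eq:sibling} give $G_{i+1}\le\frac32\gamma b$. Adding \eqref{eq:near} gives $G_i\le\frac32\gamma a$.

\textbf{Case 2: $\frac53<a/b\le2$.}
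Let $s\ge i$ be the last index with $w_s\ge a$. For $i<k\le s$, we have $a_k\le b$ and $b_k=w_k-a_k\ge a-b>\frac23b$. So these pairs are not wide, and \eqref{eq:near} applies to them. By \eqref{eq:sibling}, the intervals $(b_k,a_k)$ are disjoint, and they lie in $[a-b,\,b]$. Therefore
\begin{align}
\phi_{i+1}+\dots+\phi_s\le\tfrac32\gamma\,(2b-a), \label{eq:high}
\end{align}
which also holds if $s=i$.

If pair $s+1$ exists, then $w_{s+1}<a$. No node has a probability strictly between $b$ and $a$, so in fact $w_{s+1}\le b$. None of the pairs $i,\dots,s$ is wide, so the hypothesis of (a) holds at $s+1$, and induction gives $G_{s+1}\le\gamma b$. This bound is trivial if $s+1=n$. Adding it to \eqref{eq:far} and \eqref{eq:high} gives
\[
G_i\le\gamma(3a-4b)+\tfrac32\gamma(2b-a)+\gamma b=\tfrac32\gamma a.
\]

We also prove (b) by downward induction. If no pair $j\ge i$ is wide, apply (a). Otherwise, let $j$ be the first such pair. Induction and Lemma~\ref{lem:wide} give $G_{j+1}\le\gamma b_j$. Hence $G_j\le\gamma a_j+\gamma b_j=\gamma w_j$, and (a) applies.
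\end{proof}

\end{document}
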